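\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{microtype}
\usepackage{amssymb}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\fii}{\varphi}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Hausdorff measure and content by exhaustion]{Hausdorff measure and content of quasi self-similar sets: \\ a proof by exhaustion}
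\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Angelevska, K\"aenm\"aki, and Troscheit proved that if a compact set embeds into each of its
  balls in a uniformly bi-Lipschitz way, then Hausdorff measure and content in the critical
  dimension are comparable on all of its subsets. We give a short, direct, and self-contained
  proof: the set can be exhausted by disjoint copies of any compact subset of positive measure,
  and the theorem follows by summing over these copies. The proof gives a sharp constant, which
  depends only on the dimension and the distortion of the embeddings.
\end{abstract}

\maketitle

\section{Introduction}

A self-conformal set is a non-empty compact set $F \subset \R^d$ which is the union of its images
under finitely many conformal contractions. No matter how these images overlap, every small ball
centered in $F$ contains a copy of $F$ whose size is comparable to the radius and whose shape is
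distorted by a bounded amount. Falconer \cite{Falconer1989} showed that this property alone forces
$\HH^s(F)$ to be finite for $s = \dimh(F)$. The main theorem of Angelevska, K\"aenm\"aki, and
Troscheit \cite[Theorem 2.1]{AKT2020} draws a much stronger conclusion from it: there is a constant
$C$ such that
\begin{equation*}
  \HH^s(A) \le C\HH^s_\infty(A)
\end{equation*}
for every $A \subset F$. In particular, $F$ is Ahlfors regular as soon as $\HH^s(F)>0$, a fact on
which their treatment of the dimension drop conjecture rests. The purpose of this article is to
give a simpler proof of the inequality above.

For self-similar sets the inequality holds with $C=1$. This is due to Bandt and Graf
\cite[Proposition 3]{BandtGraf1992} in the similarity dimension and to Farkas
\cite[Proposition 1.11]{Farkas2016} in general, and Farkas and Fraser \cite{FarkasFraser2015}
extended it to graph-directed sets. Both \cite{Farkas2016} and \cite{FarkasFraser2015} use Vitali's
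covering theorem to exhaust the set by disjoint cylinders. They establish
$\HH^s(F) = \HH^s_\infty(F)$ first and then reach a subset by subtracting its complement. The
subtraction requires exact equality, which fails for self-conformal sets; see
\cite[\S 4]{FarkasFraser2015}. For this reason the proof in \cite{AKT2020}, to our knowledge the
only one available in the general case, takes another route and argues by contradiction. A ball of
excessive measure is copied into each member of a maximal packing, the cardinality of the packing
is estimated from both sides with the help of Falconer's theorem, and, with $C$ chosen to fit these
estimates, $\HH^s(F)-\HH^s_\delta(F)$ is shown to stay away from zero as $\delta \downarrow 0$.

Our observation is that exhaustion does work in general, provided that $F$ is exhausted by copies
of \emph{the subset $A$ to be estimated}. Suppose that disjoint copies $A_1,A_2,\ldots$ of $A$, of
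diameter at most $\delta$, fill $F$ up to a null set. The ratio $\diam(A)^s/\HH^s(A)$ is scale
invariant, so copying multiplies it by at most a constant $C$. Therefore
\begin{equation*}
  \HH^s_\delta(F) \le \sum_i \diam(A_i)^s \le C\,\frac{\diam(A)^s}{\HH^s(A)} \sum_i \HH^s(A_i)
  = C\,\frac{\diam(A)^s}{\HH^s(A)}\,\HH^s(F).
\end{equation*}
As $\delta \downarrow 0$, the measure of $F$ cancels and leaves $\HH^s(A) \le C\diam(A)^s$, which
is the theorem. There are no packing numbers to estimate, no constant to be fitted in advance, and
no passage from $F$ to its subsets. The copies are found greedily, and the same exhaustion, applied
to $A=F$, leads to a short proof that $\HH^s(F)$ is finite. Thus even Falconer's theorem need not be
quoted.

The ingredients have earlier sources. The greedy selection is the one in the proof of Vitali's
covering theorem \cite[Theorem 1.10]{Falconer1985}, and its use as a substitute for separation
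conditions comes from \cite[Propositions 1.9 and 2.7]{Farkas2016} and \cite{FarkasFraser2015}.
Spreading bi-Lipschitz copies of one piece over $F$ is the starting point of the proof in
\cite{AKT2020}. For self-similar sets satisfying a separation condition, the principle that the
density of a single piece bounds the measure of the whole set underlies the formulas of Marion
\cite{Marion1986} and of Ayer and Strichartz \cite{AyerStrichartz1999}. What we add is the
exhaustion by distorted copies of an arbitrary compact subset, and the deduction of the theorem
from it.

Section \ref{sec:quasi} contains the statement of the theorem and Section \ref{sec:self-conformal}
its application to self-conformal sets. The proof is given in Section \ref{sec:proof}, which ends
with two examples on sharpness. The results of \cite{AKT2020} on separation conditions and Assouad
dimension are not revisited.

\section{Quasi self-similar sets} \label{sec:quasi}

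For $A \subset \R^d$, $s \ge 0$, and $0 < \delta \le \infty$, let $\HH^s_\delta(A)$ be the infimum
of $\sum_i \diam(U_i)^s$ over all countable covers of $A$ by sets $U_i$ of diameter at most
$\delta$. Here $0^0=1$ and empty sets contribute nothing. The \emph{Hausdorff content} of $A$ is
$\HH^s_\infty(A)$, its \emph{Hausdorff measure} is
$\HH^s(A) = \lim_{\delta \downarrow 0}\HH^s_\delta(A)$, and its \emph{Hausdorff dimension}
$\dimh(A)$ is the infimum of those $t$ for which $\HH^t(A)=0$. We shall use the basic facts that
$\HH^s$ is an outer measure which is countably additive on Borel sets, and that an $L$-Lipschitz
map increases it at most by the factor $L^s$. All balls $B(x,r)$ are closed.

The following is \cite[Theorem 2.1]{AKT2020} with explicit constants. It is proved in Section
\ref{sec:proof}.

\begin{theorem} \label{thm:main}
  Let $D \ge 1$ and let $F \subset \R^d$ be non-empty and compact, with $s=\dimh(F)$. Assume that,
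  whenever $x \in F$ and $0<r\le\diam(F)$, some map $g_{x,r} \colon F \to F \cap B(x,r)$ satisfies
  \begin{equation} \label{eq:bilip}
    D^{-1}r|y-z| \le |g_{x,r}(y)-g_{x,r}(z)| \le Dr|y-z|
  \end{equation}
  for all $y,z \in F$. Then
  \begin{equation*}
    \HH^s(F \cap B(x,r)) \le (2D^2)^s r^s
    \qquad\text{and}\qquad
    \HH^s(F \cap A) \le D^{2s}\HH^s_\infty(F \cap A)
  \end{equation*}
  for all $x \in \R^d$, $r>0$, and $A \subset \R^d$.
\end{theorem}

The constant obtained in \cite{AKT2020} is $2^{4s+1}D^{3s}\HH^s_\infty(F)^{-1}$. The constant
$D^{2s}$ does not involve the content of $F$, and Example \ref{ex:zigzag} shows that it is attained,
with $s=1$, for every $D$. Falconer's notion of quasi self-similarity asks only for the first
inequality in \eqref{eq:bilip}. Example \ref{ex:star} shows that the theorem is false in that
generality.

As in \cite[Proposition 2.2]{AKT2020}, Ahlfors regularity follows at once.

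\begin{corollary} \label{thm:ahlfors}
  If $F$ is as in Theorem \ref{thm:main}, then
  \begin{equation*}
    D^{-s}\HH^s(F)r^s \le \HH^s(F \cap B(x,r)) \le (2D^2)^s r^s
  \end{equation*}
  for all $x \in F$ and $0<r\le\diam(F)$. In particular, $F$ is Ahlfors $s$-regular if
  $\HH^s(F)>0$.
\end{corollary}

\begin{proof}
  The upper bound is part of Theorem \ref{thm:main}. The lower bound holds because $F \cap B(x,r)$
  contains $g_{x,r}(F)$ and $g_{x,r}^{-1}$ is $(D/r)$-Lipschitz.
\end{proof}

\section{Self-conformal sets} \label{sec:self-conformal}

Let $F = \bigcup_{i=1}^N \fii_i(F)$ be a self-conformal set in the sense of \cite[\S 3]{AKT2020},
and write $\fii_\iii = \fii_{i_1} \circ \cdots \circ \fii_{i_n}$ for a finite word
$\iii = i_1 \cdots i_n$. The only consequence of conformality that matters here is the standard
\emph{bounded distortion property}: there are $K \ge 1$ and numbers $L_\iii>0$ such that
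\begin{equation} \label{eq:distortion}
  K^{-1}L_\iii|y-z| \le |\fii_\iii(y)-\fii_\iii(z)| \le L_\iii|y-z|
\end{equation}
for all words $\iii$ and all $y,z \in F$; see, for example, \cite[Lemma 6.1]{AKT2020}. We obtain
the following quantitative form of the inequality in \cite[Theorem 3.1]{AKT2020}.

\begin{corollary} \label{thm:conformal}
  If $F$ is a self-conformal set, $s = \dimh(F)$, and $K$ is as in \eqref{eq:distortion}, then
  \begin{equation*}
    \HH^s_\infty(A) \le \HH^s(A) \le K^s\HH^s_\infty(A)
  \end{equation*}
  for all $A \subset F$.
\end{corollary}

\begin{proof}
  Given $x \in F$ and $0<r\le\diam(F)$, take an infinite word each of whose prefixes $\iii$
  satisfies $x \in \fii_\iii(F)$, and let $\iii = \jjj k$, where $k$ is a letter, be its shortest
  prefix with $\diam(\fii_\iii(F)) < r$. Then $\fii_\iii(F) \subset F \cap B(x,r)$ and
  $L_\jjj\diam(F) \ge r$, so
  \begin{equation*}
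    r > \diam(\fii_\iii(F)) \ge K^{-1}L_\jjj\diam(\fii_k(F))
    \ge \frac{\min_i \diam(\fii_i(F))}{K\diam(F)}\,r.
  \end{equation*}
  By \eqref{eq:distortion}, $L_\iii$ is thus uniformly comparable to $r$, and the maps
  $g_{x,r}=\fii_\iii$ satisfy \eqref{eq:bilip} for some $D$. Now apply Theorem \ref{thm:main} and
  Remark \ref{rem:constant}.
\end{proof}

For similarities we have $K=1$, so the corollary contains the equality of measure and content on
self-similar sets proved in \cite{Farkas2016,FarkasFraser2015}.

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

The theorem is trivial for a singleton, so we assume that $\diam(F)>0$. If $A \subset F$, then we
call $A' = g_{x,r}(A)$ a \emph{copy of $A$ at scale $r$}. By \eqref{eq:bilip}, copies of compact
sets are compact and
\begin{equation} \label{eq:copy}
  D^{-1}r\diam(A) \le \diam(A') \le Dr\diam(A), \qquad r^s\HH^s(A) \le D^s\HH^s(A').
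\end{equation}

\begin{lemma} \label{thm:exhaustion}
  If $A \subset F$ is compact, $\diam(A)>0$, and $\delta>0$, then there is a finite or infinite
  sequence $A_1,A_2,\ldots$ of pairwise disjoint copies of $A$ such that
  \begin{equation*}
    \HH^s_\delta(F) \le \sum_i \diam(A_i)^s.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\varrho = \min\{\delta/4,\diam(F)\}$ and go through the scales
  $\varrho,\varrho/2,\varrho/4,\ldots$ in turn. At each scale, keep selecting copies of $A$
  disjoint from all those selected so far, for as long as there are any. Denote the selected copies
  by $A_i = g_{x_i,r_i}(A)$. If $\sum_i r_i^s = \infty$, then the claim holds by \eqref{eq:copy}.
  Otherwise the selection stops at each of our scales $r$, and so every copy at scale $r$ meets
  some $A_i$ with $r_i \ge r$.

  Fix $k \in \N$ and let $x \in F$ lie outside the compact set $\bigcup_{i \le k}A_i$. Choose one
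  of our scales $r$ so small that $B(x,r)$ misses this set. The copy $g_{x,r}(A) \subset B(x,r)$
  meets some $A_i$ with $r_i \ge r$, and hence $i>k$ and $x \in B(x_i,2r_i)$. Thus the sets $A_i$,
  $i \le k$, and the balls $B(x_i,2r_i)$, $i>k$, cover $F$. Their diameters are at most $\delta$,
  so
  \begin{equation*}
    \HH^s_\delta(F) \le \sum_{i \le k}\diam(A_i)^s + 4^s\sum_{i>k} r_i^s.
  \end{equation*}
  The last sum tends to zero as $k \to \infty$.
\end{proof}

The next lemma is due to Falconer \cite{Falconer1989}. It is quoted without proof in
\cite{AKT2020}; we include a proof so that nothing is left to the references. The inequality
\eqref{eq:moran} below is the classical dimension bound for disjoint images; compare
\cite[Proposition 9.7]{Falconer1990}.

\begin{lemma} \label{thm:finite}
  We have $\HH^s(F) \le D^{2s}\diam(F)^s < \infty$.
\end{lemma}

\begin{proof}
  By \eqref{eq:copy} and Lemma \ref{thm:exhaustion} with $A=F$, it is enough to show that
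  \begin{equation} \label{eq:moran}
    r_1^s + \cdots + r_n^s \le D^s
  \end{equation}
  whenever $g_1(F),\ldots,g_n(F)$ are pairwise disjoint copies at scales $r_1,\ldots,r_n$. For
  $n=1$ this follows from $\diam(g_1(F)) \le \diam(F)$. For $n \ge 2$, let $\eta>0$ be the least
  distance between two of the copies and let $t>s$. As $F$ is compact and $\HH^t(F)=0$, there is a
  finite cover $\UU$ of $F$ with $\sum_{U \in \UU}\diam(U)^t < \eta^t$. Take one with the fewest
  members. The families $\UU_i = \{U \in \UU : U \cap g_i(F) \ne \emptyset\}$ are non-empty and, by
  the choice of $\eta$, pairwise disjoint. Hence $\{g_i^{-1}(U) : U \in \UU_i\}$ is a cover of $F$
  with fewer members than $\UU$, and so
  \begin{equation*}
    r_i^t\eta^t \le r_i^t\sum_{U \in \UU_i}\diam(g_i^{-1}(U))^t
    \le D^t\sum_{U \in \UU_i}\diam(U)^t.
  \end{equation*}
  Summing over $i$ gives $\sum_i r_i^t < D^t$, and \eqref{eq:moran} follows as $t \downarrow s$.
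\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  It suffices to show that
  \begin{equation} \label{eq:goal}
    \HH^s(A) \le D^{2s}\diam(A)^s
  \end{equation}
  for all $A \subset F$. Indeed, the first claim is the case of $F \cap B(x,r)$, and the second one
  follows by summing \eqref{eq:goal} over the sets $F \cap U_j$, where $\{U_j\}_j$ is any countable
  cover of the set in question.

  We may assume that $\HH^s(F)>0$ and $\diam(A)>0$, as \eqref{eq:goal} is trivial otherwise, and, by
  taking the closure, that $A$ is compact. For $\delta>0$, let $A_i$ be the disjoint compact subsets
  of $F$ given by Lemma \ref{thm:exhaustion}. By \eqref{eq:copy},
  \begin{equation} \label{eq:sum}
    \HH^s(A)\HH^s_\delta(F) \le \sum_i \HH^s(A)\diam(A_i)^s
    \le D^{2s}\diam(A)^s\sum_i \HH^s(A_i) \le D^{2s}\diam(A)^s\HH^s(F).
  \end{equation}
  Let $\delta \downarrow 0$ and divide by $\HH^s(F)$, which is finite by Lemma \ref{thm:finite}.
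\end{proof}

\begin{remark} \label{rem:constant}
  Suppose in addition that each map $g=g_{x,r}$ satisfies
  $K^{-1}L|y-z| \le |g(y)-g(z)| \le L|y-z|$ for all $y,z \in F$, where $L>0$ may depend on $g$ but
  $K$ does not. Then $\HH^s(A)\diam(A_i)^s \le K^s\diam(A)^s\HH^s(A_i)$. Hence $D^2$ can be replaced
  by $K$ in \eqref{eq:sum}, and therefore in Theorem \ref{thm:main}. Note also that no Euclidean
  structure was used: the proof is valid for any compact metric space $F$ of finite Hausdorff
  dimension which admits maps as in \eqref{eq:bilip}.
\end{remark}

The remaining two examples play no role in the proof. They show that the constant cannot be lowered
and that the second inequality in \eqref{eq:bilip} cannot be omitted.

\begin{example} \label{ex:zigzag}
  For every $D \ge 1$ there is a set $F \subset \R^2$ which satisfies the assumptions of Theorem
  \ref{thm:main} with $s=1$ and has $\HH^1(F) = D^2\HH^1_\infty(F)>0$.

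  Choose $n \in \N$ with $2n \ge D^4$, and put $\ell = 1/(2nD)$ and $a = \ell/(2n)$. Let $F$ be the
  graph of $t \mapsto (D^4-1)^{1/2}\dist(t,2a\Z)$ over $[0,\ell]$. It consists of $2n$ line segments
  of length $D^2a$, so $\HH^1(F) = D^2\ell$. Its peaks $(t,u)$ satisfy
  $u^2 = (D^4-1)a^2 \le a(\ell-a) \le t(\ell-t)$. Hence $F$ lies in the disc having
  $[0,\ell] \times \{0\}$ as a diameter, and $\HH^1_\infty(F) \le \diam(F) = \ell$.

  The projection $\pi \colon F \to [0,\ell]$ satisfies
  $D^{-2}|y-z| \le |\pi(y)-\pi(z)| \le |y-z|$. If $x \in F$ and $0<r\le\ell$, then $F \cap B(x,r)$
  contains a line segment of length $\min\{r,a\} \ge r/(2n) = Dr\ell$. Composing $Dr\pi$ with an
  isometry of $[0,Dr\ell]$ into this segment gives a map satisfying \eqref{eq:bilip}. Theorem
  \ref{thm:main} now shows that $\HH^1_\infty(F) \ge \ell$, and the equality follows.
\end{example}

\begin{example} \label{ex:star}
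  There is a compact set $F \subset \R^2$ which admits maps $g_{x,r}$ satisfying the first
  inequality in \eqref{eq:bilip}, but for which neither conclusion of Theorem \ref{thm:main} holds
  with any constant.

  Let $F$ be the union of line segments $I_0,I_1,\ldots$ issuing from the origin in distinct
  directions, where $I_n$ has length $2^{-n}$. Then $F$ is compact, $s=1$, and $\diam(F) \le 2$.
  Running along each segment and back defines a $1$-Lipschitz surjection $[0,4] \to F$. Any right
  inverse $h$ of it satisfies $|h(y)-h(z)| \ge |y-z|$; no continuity is required of $h$. If
  $x \in F$ and $0<r\le\diam(F)$, then $F \cap B(x,r)$ contains a line segment of length $r/2$: one
  ending at $x$ if $|x| \ge r/2$, and the initial part of $I_0$ otherwise. Composing $rh/8$ with an
  isometry of $[0,r/2]$ onto this segment gives the first inequality in \eqref{eq:bilip} with
  $D=8$. However,
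  \begin{equation*}
    \HH^1(F \cap B(0,2^{-n})) \ge (n+1)2^{-n}
    \qquad\text{and}\qquad
    \HH^1_\infty(F \cap B(0,2^{-n})) \le 2 \cdot 2^{-n}
  \end{equation*}
  for all $n \in \N$.
\end{example}

\end{document}
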